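\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.09in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\sZ}{{}^*\mathbb{Z}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\sC}{{}^*\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
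\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\phi}{\varphi}

\title[Toral eigenfunctions on flat hypersurfaces]{Restriction of toral eigenfunctions to flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $L^2$-norm of a normalized toral eigenfunction on a piece of hyperplane is bounded independently of the eigenvalue and of the direction of the hyperplane. This is the flat case of the Bourgain--Rudnick restriction conjecture, in every dimension. It follows from an arithmetic statement: a sphere of $\IR^d$ has $\cO_d(1)$ lattice points in any tube of radius one. We obtain the same bound for every algebraic hypersurface of bounded degree whose asymptotic directions stay away from that of the tube. The argument relies on Vojta's height inequality, a proof of which was recently announced by OpenAI.
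\end{abstract}

\maketitle

\section{Introduction}

Let $\psi_\lambda$ be a Laplace eigenfunction on a closed Riemannian manifold of dimension $d\geq2$,
\begin{equation}\label{e:eigenvalue}
-\Delta\psi_\lambda=\lambda^2\psi_\lambda,\qquad\|\psi_\lambda\|_{L^2}=1,
\end{equation}
and let $\Sigma$ be a compact hypersurface, possibly with boundary. By a theorem of Burq, G\'erard and Tzvetkov~\cite{BGT07}, the norm $\|\psi_\lambda\|_{L^2(\Sigma)}$ grows at most like $\lambda^{1/4}$. Totally geodesic hypersurfaces are the worst case: the exponent is attained on the equator of a round sphere.

On the torus $\IT^d=\IR^d/(2\pi\IZ)^d$, no growth at all is expected. Bourgain and Rudnick conjectured~\cite[Conj.~1.9]{BoRu12} that
\begin{equation}\label{e:BR}
\|\psi_\lambda\|_{L^2(\Sigma)}\leq C_\Sigma
\end{equation}
for \emph{every} real analytic hypersurface, and they proved this for $d=2,3$ when the curvature does not vanish. Under the same curvature assumption, Hezari and Rivi\`ere~\cite{HeRi18} showed in all dimensions that a density one subsequence of any eigenbasis equidistributes along $\Sigma$, and thus satisfies~\eqref{e:BR}. Demeter~\cite{De26} then treated all eigenfunctions on the paraboloid of $\IT^4$. Very recently, Gao, Zhang and Zhang~\cite{GZZ26} established~\eqref{e:BR} in all dimensions when the Gauss--Kronecker curvature vanishes nowhere. We refer to~\cite{BGSZ25} for related questions on general measures.

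The flat case lies at the other extreme. The surface measure has no Fourier decay in the normal direction, and the question becomes purely arithmetic: how many lattice points of a sphere can lie in a tube of radius one? A tangent tube contains an arc of length $\lambda^{1/2}$ of the sphere of radius $\lambda$. Thus for $d=2$ one meets the old problem of lattice points on arcs of that length. It is part of a conjecture of Cilleruelo and Granville~\cite{CiGr07}, which has just been settled in~\cite{LP26}. For $d\geq3$, Huang and Zhang~\cite{HuZh21} proved~\eqref{e:BR} for hyperplanes with a fixed rational normal. For arbitrary normals, the bounds $\lambda^{1/12+\varepsilon}$ for $d=3$ and $\lambda^{1/8+\varepsilon}$ for $d\geq4$ were obtained in~\cite{HuZh21} and~\cite{ZhZhu26}. The best result so far is
\begin{equation}\label{e:GZZ}
\|\psi_\lambda\|_{L^2(\Sigma)}\leq C_\Sigma\left(\frac{\log\lambda}{\log\log\lambda}\right)^{\frac{d-1}{2}},
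\end{equation}
proved in~\cite[Th.~1.2]{GZZ26} by the determinant method of Bombieri and Pila~\cite{BoPi89}.

The purpose of this article is to prove~\eqref{e:BR} \emph{for all flat hypersurfaces, in every dimension, and uniformly in the normal direction}. Our Diophantine input is Vojta's height inequality, stated below as Theorem~\ref{t:vojta}. It was conjectured in~\cite{Vo98} and a proof was announced in~\cite{Op26}. It has already been applied to eigenfunctions of $\IT^2$ in~\cite{ZhZh26}. We use it as a black box and have not checked its proof; a reader who prefers may read all our results as consequences of Vojta's conjecture. We do not settle~\eqref{e:BR} for hypersurfaces which are not flat and whose Gauss--Kronecker curvature vanishes somewhere.

\section{Statement of the main results}

Throughout, $\IT^d$ carries its normalized volume measure, functions on $\IT^d$ are viewed as periodic functions on $\IR^d$, and $\sigma$ denotes hypersurface measure. A \emph{unit disc} is a ball of radius one in some affine hyperplane of $\IR^d$. A \emph{unit tube of direction $\nu\in\mathbb{S}^{d-1}$} is the set of points at distance at most one from an affine line parallel to $\nu$.

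\subsection{Restriction to flat hypersurfaces}

The main theorem reads as follows.

\begin{theo}\label{t:restriction}
For every $d\geq2$ there exists $C_d>0$ such that, for every unit disc $\Sigma$ and every solution of~\eqref{e:eigenvalue} on $\IT^d$,
$$\int_\Sigma|\psi_\lambda|^2d\sigma\leq C_d.$$
The same holds on any flat torus, with a constant depending on the torus.
\end{theo}

By a finite covering, \eqref{e:BR} follows for every compact flat hypersurface and for the boundary of every polytope. Together with~\cite[Th.~1.1]{GZZ26}, this gives the conjectured upper bound whenever the second fundamental form has constant rank $0$ or $d-1$.

As the constant does not depend on the disc, the estimate can be integrated against any measure on the set of unit discs. For instance, the mass of $\psi_\lambda$ in the $\varepsilon$-neighborhood of a unit disc is $\cO_d(\varepsilon)$ for all $\lambda$ and all $0<\varepsilon\leq1$. In contrast with the results of~\cite{HeRi18} on singular measures, no Fourier decay is required and no subsequence is extracted.

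\subsection{Potentials and the Schr\"odinger flow}

On the square torus, the theorem extends to approximate eigenfunctions.

\begin{coro}\label{c:quasimodes}
There exists $C_d>0$ such that, for every unit disc $\Sigma$, every $E\in\IR$ and every $u\in H^2(\IT^d)$,
\begin{gather*}
\|u\|_{L^2(\Sigma)}\leq C_d\left(\|u\|_{L^2(\IT^d)}+\|(\Delta+E)u\|_{L^2(\IT^d)}\right),\\
\int_0^{2\pi}\|e^{it\Delta}u\|^2_{L^2(\Sigma)}dt\leq C_d\|u\|_{L^2(\IT^d)}^2.
\end{gather*}
In particular, Theorem~\ref{t:restriction} holds for the eigenfunctions of $-\Delta+w$ on $\IT^d$, for any bounded real potential $w$, with a constant depending on $d$ and $\|w\|_{L^\infty}$.
\end{coro}

\subsection{Main result on lattice points}

The estimates above come from the following statement.

\begin{theo}\label{t:tube}
Let $d\geq2$, $\delta\geq1$ and $c>0$. There exists $C(d,\delta,c)$ with the following property. Let $P\in\IR[k_1,\ldots,k_d]$ have degree $\delta$ and leading form $P_\delta$, and let $\nu\in\mathbb{S}^{d-1}$ satisfy
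\begin{equation}\label{e:nonasymptotic}
|P_\delta(\nu)|\geq c\max_{\mathbb{S}^{d-1}}|P_\delta|.
\end{equation}
Then every unit tube of direction $\nu$ contains at most $C(d,\delta,c)$ points $k\in\IZ^d$ with $P(k)=0$.
\end{theo}

Nothing is assumed on the lower order terms of $P$. A hypothesis such as~\eqref{e:nonasymptotic} is needed, since otherwise the hypersurface could contain the axis of the tube. For spheres it always holds.

\begin{coro}\label{c:sphere}
A sphere of $\IR^d$, of any center and radius, has at most $C_d$ lattice points in any unit tube.
\end{coro}

Our constants are ineffective.

\subsection{Results from the literature}

Besides standard facts on heights and vanishing theorems, we use three results. Heights are absolute and logarithmic. For an algebraic point $z$ of a variety over a number field $\kappa$, set $\operatorname{d}(z)=[\kappa(z):\IQ]^{-1}\log|\operatorname{disc}\kappa(z)|$. The first result is the case of an empty divisor in Vojta's conjecture for points of bounded degree.

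\begin{cited}[{\cite{Vo98}, \cite[Th.~A]{Op26}}]\label{t:vojta}
Let $Y$ be a smooth projective variety over a number field $\kappa$, let $A$ be an ample divisor, and let $n\geq1$ and $\varepsilon>0$. There is a proper closed subset $Z\subset Y$ such that
$$h_{K_Y}(z)\leq\operatorname{d}(z)+\varepsilon h_A(z)+\cO(1)$$
for all algebraic points $z\notin Z$ with $[\kappa(z):\kappa]\leq n$.
\end{cited}

The second one is weak semistable reduction.

\begin{cited}[{\cite[Th.~0.3 and Sect.~6]{AbKa00}}]\label{t:AK}
Let $\cW\to B_0$ be a surjective morphism of projective varieties over $\Qb$ with geometrically integral generic fiber. There exist a smooth projective variety $B$, a generically finite surjection $B\to B_0$, and a projective modification $\cV$ of the main component of $\cW\times_{B_0}B$ such that $\cV\to B$ is flat with reduced fibers, and all the fiber powers $\cV^M=\cV\times_B\cdots\times_B\cV$ are normal with rational Gorenstein singularities.
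\end{cited}

The third one is a form of the positivity of direct images, which goes back to Fujita, Kawamata and Viehweg~\cite{Vi83}.

\begin{cited}[\cite{BePa08,PaTa18,HPS18}]\label{t:positivity}
Let $\pi:Y\to B$ be a surjective morphism of smooth complex projective varieties with connected fibers. Let $L$ be a divisor which is the sum of a semiample $\IQ$-divisor and of an effective $\IQ$-divisor not dominating $B$. If $\pi_*\cO(K_{Y/B}+L)$ is nonzero, its determinant is pseudoeffective.
\end{cited}

Indeed, $L$ carries a semipositive singular metric whose multiplier ideal is trivial over a dense open subset of $B$. The cited results apply to the direct image twisted by this ideal, which is a subsheaf of the same rank.

\subsection{Strategy of the proof}

If Theorem~\ref{t:tube} fails, we find a variety $V$ on which the lattice points of the tubes are Zariski dense in the limit. We measure the size of these points by an intrinsic height $H$, which may be far smaller than the height of their coordinates. The first step is to construct, for every $J$, a projective map of degree $J$ under which all the points have height $\cO(H)$, \emph{with a constant independent of $J$}. This combines Fekete's rounding argument~\cite{Fe23} with the observation, used in~\cite{GZZ26} to prove~\eqref{e:GZZ}, that the equation bounds the degree in the axial variable.

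Next we apply Theorem~\ref{t:vojta} on high fiber powers of a family containing $V$, following the pattern of Caporaso, Harris and Mazur~\cite{CHM97} and Abramovich~\cite{Ab97}. This shows that the height of the points relative to the canonical class is at most a small multiple of $H$. By Theorem~\ref{t:positivity}, the same is then true of the determinants formed from adjoint forms. Since these determinants recover the configuration of points, $H$ is at most a small multiple of itself, which is absurd.

\section{Proof of the restriction estimates}

In this section we assume Theorem~\ref{t:tube}. Corollary~\ref{c:sphere} is its special case $P_\delta(k)=|k|^2$.

\subsection{Proof of Theorem~\ref{t:restriction}}

Write $\psi_\lambda=\sum_{|k|=\lambda}c_ke^{ik\cdot x}$. Let $\nu$ be the normal of $\Sigma$, let $x_0$ be its center, and let $\Pi$ be the orthogonal projection onto $\nu^\perp$. Fix an integrable function $\chi\geq0$ on $\nu^\perp\simeq\IR^{d-1}$ which is at least $1$ on the unit ball and whose Fourier transform is supported in the unit ball. Then
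$$\int_\Sigma|\psi_\lambda|^2d\sigma\leq\int_{\nu^\perp}\chi(x)|\psi_\lambda(x_0+x)|^2dx\leq\|\chi\|_{L^1}\sum_{|\Pi(k-l)|\leq1}|c_k||c_l|.$$
For fixed $k$, the frequencies $l$ in the last sum lie in a unit tube, so there are $\cO_d(1)$ of them. The inequality $2|c_k||c_l|\leq|c_k|^2+|c_l|^2$ gives the result.

For a general flat torus, a linear change of variables replaces $|k|^2$ by a fixed positive definite quadratic form. This form satisfies~\eqref{e:nonasymptotic} in all directions, and the same proof applies. \qed

\begin{rema}
Conversely, let $M$ lattice points of a centered sphere lie in a unit tube of direction $\nu$. The sum of the corresponding exponentials has modulus at least $M/2$ on the unit ball of $\nu^\perp$, and its $L^2(\IT^d)$-norm is $M^{1/2}$. Hence Theorem~\ref{t:restriction} on $\IT^d$ is equivalent to Corollary~\ref{c:sphere} for centered spheres.
\end{rema}

\subsection{Proof of Corollary~\ref{c:quasimodes}}

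Write $u=\sum_{n\in\IN}u_n$ with $-\Delta u_n=nu_n$. By Theorem~\ref{t:restriction} and the Cauchy--Schwarz inequality,
$$\|u\|_{L^2(\Sigma)}\leq C\sum_n\|u_n\|_{L^2(\IT^d)}\leq C'\Big(\sum_n(1+|n-E|^2)\|u_n\|^2_{L^2(\IT^d)}\Big)^{1/2},$$
which is the first estimate. By orthogonality in time, the left side of the second one equals $2\pi\sum_n\|u_n\|^2_{L^2(\Sigma)}$, and we apply Theorem~\ref{t:restriction} again. \qed

\section{Proof of the lattice point estimate}

\subsection{Heights in an ultrapower}

We argue by contradiction, and it is convenient to work with ultrapowers rather than with sequences. Fix a nonprincipal ultrafilter on $\IN$ and denote by $\sZ\subset\IK\subset\sR\subset\sC$ the ultrapowers of $\IZ\subset\IQ\subset\IR\subset\IC$. Let $\Kb$ be the algebraic closure of $\IK$ in $\sC$. \emph{The constants $C$ and $\cO(1)$ below are always ordinary real numbers.}

A tuple $a$ of elements of $\Kb$ is represented by a sequence of algebraic tuples of bounded degree. It therefore has a height $h(a)=h(1:a)\in\sR$. Similarly, if $Y$ is a projective variety over $\Qb$ and $D$ is a $\IQ$-Cartier divisor, a point $z\in Y(\Kb)$ has a height $h_D(z)\in\sR$, defined up to $\cO(1)$. We call $z$ \emph{generic} if it lies on no proper subvariety defined over $\Qb$. Theorem~\ref{t:vojta} holds at generic points, for every real $\varepsilon>0$. So do the following standard facts, for which we refer to~\cite{BoGu06}.

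\begin{itemize}
\item[(H1)] If $a'$ is algebraic over $\IQ(a)$, then $h(a')\leq C(h(a)+1)$ and the entries of $a'$ have modulus at most $e^{C(h(a)+1)}$, provided $a$ has entries in $\IK$. The height inequality holds for any $a$, and $C$ depends only on the polynomial relations over $\IQ$ satisfied by $(a,a')$. A tuple $a$ in $\IK$ has a common denominator at most $e^{h(a)}$.
\item[(H2)] Let $z$ be generic. If $D$ is effective, then $h_D(z)\geq-\cO(1)$. If $Y$ is smooth, $D$ is pseudoeffective and $A$ is ample, then $h_D(z)\geq-\varepsilon h_A(z)-\cO(1)$ for every real $\varepsilon>0$.
\item[(H3)] Let $Y$ be normal and $z$ generic. If a rational function $\phi$ has divisor $D_+-D_-$, with $D_\pm$ effective and $\IQ$-Cartier, then $h(\phi(z))\leq h_{D_-}(z)+\cO(1)$.
\item[(H4)] If $A$ is ample, then $\operatorname{d}(z)\leq C(h_A(z)+1)$, where $C$ depends on $(Y,A)$ and on the degree of $z$; see~\cite{Si84}.
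\end{itemize}

\subsection{Generic points and frames}

Suppose that Theorem~\ref{t:tube} fails for some $d,\delta,c$. Take a sequence of counterexamples whose number of points tends to infinity, and translate each of them so that the origin is one of its points. The ultraproduct consists of a polynomial $P$ and a unit vector $\nu$ over $\sR$ satisfying~\eqref{e:nonasymptotic}, and of an infinite set $X\subset\sZ^d$ on which $P$ vanishes. Set $t=k\cdot\nu$ and let $y=(y_1,\ldots,y_{d-1})$ be orthonormal coordinates on $\nu^\perp$. Then
\begin{equation}\label{e:y}
|y|\leq2\quad\text{on }X.
\end{equation}

The Zariski closure of $X$ in $\mathbb{A}^d_\IK$ has a component $V$ of dimension $v\geq1$. Replace $X$ by its intersection with the smooth locus of $V$. It is Zariski dense in $V$, so $V$ is geometrically irreducible and $P$ vanishes on $V$. Fix a countable field of definition $\IK_0\subset\IK$ of $V$.

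Let $\IK_0\subset L\subset\IK$ be a countable field. We say that $x_1,\ldots,x_n\in X$ are \emph{independent over $L$} if they form a generic point of $V^n$ over $L$. Finitely many proper subvarieties of $V$ never cover $X$. By countable saturation of the ultrapower, neither do countably many. Hence $X$ contains infinite sequences of points independent over $L$. By induction on the dimension, one also has:
\begin{itemize}
\item[(G)] If $U$ is a finite dimensional space of rational functions or forms on $V$, defined over the algebraic closure of $L$, then no nonzero element of $U\otimes\Kb$ vanishes at $\dim U$ points independent over $L$.
\end{itemize}

Let $\widehat V$ be the normalization of the closure of $V$ in $\IP^d$, and let $D$ be the pullback of the hyperplane at infinity. Set
$$R=H^0(\widehat V,\cO(D)),\qquad\dim R=N+1.$$
This is a space of rational functions on $V$ containing $1,k_1,\ldots,k_d$, and its elements are regular at the points of $X$. Let $S_j$ be the span of the products of $j$ elements of $R$, with $S_j=0$ for $j<0$. As $1\in R$, we have $S_{j-1}\subset S_j$.

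A \emph{frame} is a tuple $I=(x_0,\ldots,x_r)$ of points of $X$ independent over $\IK_0$. The integer $r$ depends only on $V$, $\delta$ and $c$, and three lower bounds will be imposed on it. By (G), there is a unique basis $f=f^I=(f_0,\ldots,f_N)$ of $R$ with $f_j(x_i)=\delta_{ij}$ for $0\leq i,j\leq N$. Note that
\begin{equation}\label{e:basis}
\phi=\sum_{j=0}^N\phi(x_j)f_j\quad\text{for all }\phi\in R,
\end{equation}
and in particular $\sum f_j=1$. We define
$$F_I=\IQ\big(f(x_0),\ldots,f(x_r)\big),\qquad H(I)=\max_{0\leq i\leq r}h(f(x_i)).$$
The height $H(I)$ is larger than any real number. Otherwise $f(x_{N+1})$ would belong to $\IQ^{N+1}$ by Northcott's theorem, and $x_{N+1}$ would be defined over $\IK_0(x_0,\ldots,x_N)$ by~\eqref{e:basis}. We may thus absorb all terms $\cO(1)$ into arbitrarily small multiples of $H(I)$.

Let $W\subset\IP^N$ be the image of $\widehat V$ under $f$. The map $\widehat V\to W$ is finite and birational, and the homogeneous coordinate ring of $W$ is $\bigoplus_jS_j$. The ideal of $W$ is generated in bounded degree. By (G), there is $r_0$ such that, in these degrees, it consists of the forms vanishing at $f(x_0),\ldots,f(x_{r_0})$. We take $r\geq r_0$, so that \emph{$W$ is defined over $F_I$}.

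\subsection{Polynomials with small values}

The next lemma is the only place where the tube and hypothesis~\eqref{e:nonasymptotic} are used.

\begin{lemm}\label{l:small}
There is a constant $C_0\geq1$, independent of $r$, with the following property. For every frame $I$ and every $J\geq1$, the space $S_J$ has a basis $g=(g_1,\ldots,g_s)$ over $\IK$ such that
$$h(g(x))\leq C_0\big(H(I)+h(f(x))\big)\quad\text{for all }x\in X.$$
\end{lemm}

\begin{proof}
Write $H=H(I)$.

\emph{Step 1: a filtration.} Let $\mathcal{C}\subset\Kb^{N+1}$ be the affine cone over $W\cap\{\sum f_j=0\}$. The elements of $R$ are linear forms on $\Kb^{N+1}$; let $\fn\subset R$ be the subspace of those vanishing on $\mathcal{C}$. Choose a basis $\tau$ of $\fn$ with coefficients in $F_I$. Choose also points $p_1,\ldots,p_l\in\mathcal{C}$, algebraic over $F_I$, which form a basis of the span of $\mathcal{C}$. By (H1), all these data have height at most $CH$.

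The constant can be taken independent of $I$ and $r$. Indeed, the choices need only involve $x_0,\ldots,x_{r_0}$. Two such tuples are exchanged by an automorphism of $\Kb$ over $\IK_0$, and we transport the choices by this automorphism.

By the Nullstellensatz, there is $n_1$ such that $\fn^{n_1}\subset S_{n_1-1}$. The sections $1,k_1,\ldots,k_d$ have no common zero on $W$, so there is also $n_2$ such that $S_j=S_{j-1}+\sum_ik_iS_{j-1}$ for $j>n_2$. For $0\leq a\leq n_1$, put
$$T_{j,a}=S_{j-1}+\fn^aS_{j-a}.$$
Then $T_{j,0}=S_j$ and $T_{j,n_1}=S_{j-1}$, so these spaces form a finite decreasing filtration of $S_J$. For $a<n_1$, the quotient $T_{j,a}/T_{j,a+1}$ is spanned by the monomials
\begin{equation}\label{e:monomials}
\fm=k^\beta f^\mu\tau^\gamma,\qquad|\gamma|=a,\quad|\mu|\leq n_2,\quad|\beta|+|\mu|+a=j.
\end{equation}
We say that these monomials have \emph{level} $(j,a)$.

\emph{Step 2: each monomial is congruent to a small function.} Extend scalars to $\sR$. By~\eqref{e:nonasymptotic},
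$$P_\delta/P_\delta(\nu)=t^\delta+\sum_{b<\delta,\ |\alpha|+b=\delta}c_{\alpha,b}\,y^\alpha t^b,\qquad c_{\alpha,b}=\cO(1).$$
Since $P$ vanishes on $V$, this function belongs to $S_{\delta-1}$. This has two consequences.

First, by Euclidean division, $k^\beta$ is congruent modulo $S_{|\beta|-1}$ to a combination of the $y^\alpha t^b$ with $b<\delta$ and $|\alpha|+b=|\beta|$, whose coefficients are $\cO_\beta(1)$.

Second, $P_\delta$ vanishes on $\mathcal{C}$, so that $|t(p_i)|\leq C|y(p_i)|$. By~\eqref{e:y} and~\eqref{e:basis}, the coefficients of $y$ in the basis $f$ are bounded by $2$. Hence $|t(p_i)|\leq e^{CH}$. By Cramer's rule and (H1), there is a combination $t'$ of the $f_j$, with coefficients of modulus at most $e^{CH}$, such that $t'(p_i)=t(p_i)$ for all $i$. This means that $t-t'\in\fn\otimes\sC$. Taking the real part of $t'$, we may suppose that $t-t'\in\fn\otimes\sR$.

It follows that a monomial $\fm$ of level $(j,a)$, with $j\leq J$, is congruent modulo $T_{j,a+1}$ to a function
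$$\fm^\flat=\sum_{b<\delta}\sum_\alpha c'_{\alpha,b}\,y^\alpha(t')^bf^\mu\tau^\gamma,\qquad c'_{\alpha,b}=\cO_J(1).$$
The total degree in $t'$, $f$ and $\tau$ is less than $\delta+n_1+n_2$, and $y$ is bounded on $X$. Therefore
\begin{equation}\label{e:flat}
|\fm^\flat(x)|\leq C_J\,e^{C(H+h(f(x)))}\quad\text{for }x\in X,
\end{equation}
where $C$ does not depend on $J$.

\emph{Step 3: rounding.} We claim that every $u\in T_{j,a}\otimes\sR$ can be written $u=u_1+u_2$, where $u_1\in T_{j,a}$ is a combination of the monomials~\eqref{e:monomials} with coefficients in $\sZ$, and $u_2$ is a combination of the $\fm^\flat$ with coefficients in $[0,1]$. To see this, expand $u$ modulo $T_{j,a+1}$ in the monomials of level $(j,a)$. Split each coefficient into its integer and fractional parts, and replace $\fm$ by $\fm^\flat$ in the fractional terms. What remains lies in the next space of the filtration, and the claim follows by induction. No bound on this remainder is needed.

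For $\fm$ of level $(j,a)$, apply the claim to $\fm-\fm^\flat\in T_{j,a+1}\otimes\sR$ and set
$$g_\fm=\fm-u_1=\fm^\flat+u_2.$$
Since $g_\fm\equiv\fm$ modulo $T_{j,a+1}$, the functions $g_\fm$ span $S_J$ over $\IK$. By the second expression, they satisfy~\eqref{e:flat} with a larger $C_J$. By the first one, and since $k(x)\in\sZ^d$, their values at $x$ have a common denominator at most $e^{C(H+h(f(x)))}$, with $C$ independent of $J$. As $\log C_J\leq H$, any basis extracted from the $g_\fm$ has the required property.
\end{proof}

As a first consequence, all frames have comparable heights.

\begin{lemm}\label{l:comparable}
If $r$ is large enough, there are constants $C_1,C_2$ such that, for all frames $I,I'$ and all $x\in X$,
$$h(f^I(x))\leq C_1H(I),\qquad H(I)\leq C_2H(I').$$
\end{lemm}

\begin{proof}
Apply Lemma~\ref{l:small} with $J=\lceil2C_0\rceil$ and take $r\geq s=\dim S_J$. Each monomial $f^\mu$ of degree $J$ is a linear combination of the $g_i$. By (G), its coefficients are determined by the values of $f^\mu$ and $g$ at $s$ points of $I$. They have height at most $CH(I)$ by Cramer's rule. Consequently,
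$$J\,h(f(x))\leq h(g(x))+CH(I)\leq C_0\,h(f(x))+C'H(I),$$
which gives the first inequality. For the second one, observe that the vectors $f^I(x)$, $x\in I$, are obtained from the vectors $f^{I'}(x)$, $x\in I$, by Cramer's rule. The latter have height at most $C_1H(I')$.
\end{proof}

In view of Lemma~\ref{l:comparable}, the following proposition gives a contradiction for $\eta<1/(C_2C_3)$, and thus proves Theorem~\ref{t:tube}.

\begin{prop}\label{p:descent}
If $r$ is large enough, there is a constant $C_3$ such that, for every frame $I$ and every real $\eta>0$, some frame $I'$ satisfies $H(I')\leq C_3\,\eta H(I)$.
\end{prop}

The rest of the article is devoted to its proof. We fix $I$ and $\eta$, and write $H=H(I)$ and $f=f^I$.

\subsection{Applying Vojta's inequality}

Fix $J\geq C_0(1+C_1)/\eta$. By Lemmas~\ref{l:small} and~\ref{l:comparable}, there is a basis $g$ of $S_J$ with
\begin{equation}\label{e:g}
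h(g(x))\leq\eta JH\quad\text{for all }x\in X.
\end{equation}
Express $g$ in a basis of $S_J$ made of monomials of degree $J$ in $f$. Interpolation at $s$ independent points of $X$ shows that its coefficients have height at most $C_JH$. Let $F\subset\IK$ be the field that they generate over $F_I$. It is generated over $\IQ$ by a tuple of height at most $C_JH$.

Let $B_0$ be a projective variety over $\IQ$ with function field $F$. It is geometrically integral, because $\IQ$ is algebraically closed in $\IK$. The inclusion $F\subset\IK$ defines a generic point $b_0\in B_0(\IK)$. The morphism $(1:g):W\to\IP^s$ is defined over $F$. Let $\cW\subset B_0\times\IP^N\times\IP^s$ be the closure of its graph, and apply Theorem~\ref{t:AK} to $\cW\to B_0$. We obtain a family
$$\pi:\cV\to B,$$
defined over some number field $\kappa$, whose relative dualizing sheaf $\omega$ is a line bundle. Choose $b\in B(\Kb)$ above $b_0$. By (H1) and (H4),
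\begin{equation}\label{e:base}
h_{A}(b)+|h_{K_B}(b)|+\operatorname{d}(b)\leq C_JH,
\end{equation}
where $A$ is a fixed ample divisor on $B$.

Let $\cG$ be the pullback to $\cV$ of the first coordinate hyperplane of $\IP^s$. It belongs to a base point free linear system. Set $\cD=\cG/J$. The generic fiber of $\pi$ is normal and maps birationally to $W$, hence to $\widehat V$. On this fiber, $\cD$ is the pullback of the Cartier divisor $D$.

Now choose an infinite set $X'\subset X$ of points independent over the field generated by $\IK_0$, $F$ and $I$. Each $x\in X'$ defines a point of $\cV$ above $b$, which we still denote by $x$. Any $M$ distinct points of $X'$ define a generic point of $\cV^M$. By~\eqref{e:g},
\begin{equation}\label{e:D}
h_\cD(x)\leq\eta H+\cO(1).
\end{equation}

\begin{lemm}\label{l:canonical}
All but finitely many $x\in X'$ satisfy $h_\omega(x)\leq\eta H$.
\end{lemm}

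\begin{proof}
Take $M$ distinct points $x_1,\ldots,x_M$ of $X'$. Let $Y$ be a resolution of $\cV^M$, and let $z\in Y(\Kb)$ be the corresponding generic point. The canonical class of $\cV^M$ is the sum of the $\pr_i^*\omega$ and of the pullback of $K_B$. Since rational Gorenstein singularities are canonical, $K_Y$ exceeds the pullback of this class by an effective divisor. By (H2),
$$\sum_{i=1}^Mh_\omega(x_i)+h_{K_B}(b)\leq h_{K_Y}(z)+\cO(1).$$
The coordinates of $z$ are rational functions over $\kappa$ of those of $b$ and of the $f(x_i)$, and the $f(x_i)$ have entries in $\IK$. Thus $\operatorname{d}(z)=\operatorname{d}(b)$. Moreover, by (H1) and Lemma~\ref{l:comparable}, the height of $z$ relative to an ample divisor of $Y$ is at most $C_{J,M}H$. Apply Theorem~\ref{t:vojta} with $\varepsilon=1/C_{J,M}$ and use~\eqref{e:base}. We find
$$\sum_{i=1}^Mh_\omega(x_i)\leq(C_J+2)H,$$
where $C_J$ does not depend on $M$. If every term exceeds $\eta H$, then $M\leq(C_J+2)/\eta$.
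\end{proof}

We discard the exceptional points from $X'$.

\subsection{Determinants of adjoint forms}

Let $\widetilde V\to\widehat V$ be a resolution. For $n\geq1$, let
$$E_n=H^0(\widetilde V,K_{\widetilde V}+nD),\qquad q_n=\dim E_n.$$
This is a space of rational $v$-forms on $V$, independent of the resolution. We set $m=v+1$ and only use $n\in\{m,m+1\}$. We also require that $r\geq q_mq_{m+1}$.

\begin{lemm}\label{l:multiplier}
The space $E_m$ is nonzero, and a rational function $\phi$ on $V$ belongs to $R$ if and only if $\phi E_m\subset E_{m+1}$. The same holds after extension of scalars to $\Kb$.
\end{lemm}

\begin{proof}
Let $\mathcal{K}$ be the direct image on $\widehat V$ of the canonical sheaf of $\widetilde V$. By the Grauert--Riemenschneider and Kawamata--Viehweg vanishing theorems, $\mathcal{K}(jD)$ has no higher cohomology for $j\geq1$. As $D$ is ample and base point free on $\widehat V$, Castelnuovo--Mumford regularity shows that $\mathcal{K}(mD)$ is globally generated; see~\cite[Sect.~1.8 and~4.3]{La04}.

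Hence, for every prime divisor $Z\subset\widehat V$, there is $\theta\in E_m$ with $\ord_Z\theta=-m\ord_ZD$. If $\phi\theta\in E_{m+1}$, then $\ord_Z\phi\geq-\ord_ZD$. By normality, $\phi E_m\subset E_{m+1}$ implies $\phi\in R$. The converse is clear.
\end{proof}

The generic fiber of $\pi$ has rational Gorenstein singularities. Therefore the sections of $\omega(nD)$ on this fiber become $E_n\otimes\Kb$ under the embedding $\Qb(B)\subset\Kb$ given by $b$. Write $q=q_n$ and choose a basis $\theta_1,\ldots,\theta_q$ of these sections over $\Qb(B)$. The determinant
$$\sigma_n=\det\big(\pr_i^*\theta_j\big)_{1\leq i,j\leq q}$$
is a nonzero rational section of $\bigotimes_i\pr_i^*\omega$ on $\cV^q$. Let $\pi_q:\cV^q\to B$ be the projection.

\begin{lemm}\label{l:determinant}
There is a pseudoeffective $\IQ$-divisor $\Theta_n$ on $B$ such that
$$\Delta_n:=\dv\sigma_n+n\sum_{i=1}^q\pr_i^*\cD-\pi_q^*\Theta_n$$
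is effective.
\end{lemm}

\begin{proof}
The divisor $\dv\sigma_n+n\sum\pr_i^*\cD$ is effective on the generic fiber. For a prime divisor $Q\subset B$, let $\vartheta_Q$ be the least of its multiplicities along the components of $\pi_q^{-1}(Q)$, and set $\Theta_n=\sum\vartheta_QQ$. As $\pi_q$ is flat with reduced fibers, every vertical prime divisor lies over some $Q$, and $\pi_q^*Q$ is reduced. Hence $\Delta_n$ is effective. It remains to show that $\Theta_n$ is pseudoeffective.

Finitely many prime divisors $Q$ lie below a vertical component of $\cG$. Adjoin a $J$-th root of a function having a simple zero along each of them, and resolve singularities. This gives a generically finite morphism $\rho:B'\to B$, with $B'$ smooth and projective, whose ramification index above each of these divisors is $J$. Let $\pi':\cV'\to B'$ be a resolution of $\cV\times_BB'$ which is an isomorphism over the smooth locus. Let $\cD'$ be the pullback of $\cD$, and set $L=\lceil n\cD'\rceil$.

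The $\IQ$-divisor $\cD'$ is semiample, and it is integral on the generic fiber. Thus $L-n\cD'$ is effective and vertical. By Theorem~\ref{t:positivity}, the sheaf $\mathcal{E}=\pi'_*\cO(K_{\cV'/B'}+L)$ has pseudoeffective determinant. The $\theta_j$ form a basis of its generic stalk. Hence the divisor $\Theta'=\sum\vartheta'_{Q'}Q'$ of the rational section $\theta_1\wedge\cdots\wedge\theta_q$ of $\det\mathcal{E}$ is pseudoeffective.

Let $Q'$ be a prime divisor dominating a prime divisor $Q\subset B$, with ramification index $e$. We claim that
\begin{equation}\label{e:multiplicity}
\vartheta'_{Q'}\leq e\,\vartheta_Q.
\end{equation}
The map $\pi$ is smooth at the generic point of each component of $\pi^{-1}(Q)$. At the generic point of a component $Z$ of $\cV\times_BQ'$, we therefore have three facts: $\cV'$ coincides with $\cV\times_BB'$, the bundle $K_{\cV'/B'}$ is the pullback of $\omega$, and multiplicities are multiplied by $e$ under pullback. By the choice of $\rho$, the multiplicity of $\cD'$ along $Z$ is an integer, so that $L=n\cD'$ there.

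Let $\theta'_1,\ldots,\theta'_q$ be a basis of $\mathcal{E}$ at the generic point of $Q'$. Then $\dv\theta'_j+n\cD'$ has nonnegative multiplicity along every such $Z$. The same is therefore true of $\dv\det(\pr_i^*\theta'_j)+n\sum\pr_i^*\cD'$ along every component of $\cV^q\times_BQ'$. Finally, $\sigma_n$ is the product of $\det(\pr_i^*\theta'_j)$ by a function on $B'$ of order $\vartheta'_{Q'}$ along $Q'$. This proves~\eqref{e:multiplicity}.

Summing over $Q'$, we get $\rho_*\Theta'\leq(\deg\rho)\Theta_n$. The pushforward of a pseudoeffective divisor is pseudoeffective, and the lemma follows.
\end{proof}

By (H2) and~\eqref{e:base}, we have $h_{\Theta_n}(b)\geq-\eta H$. Combining this with~\eqref{e:D} and Lemma~\ref{l:canonical}, we obtain, for any $q_n$ distinct points of $X'$,
\begin{equation}\label{e:Delta}
h_{\Delta_n}(x_1,\ldots,x_{q_n})=\sum_i\big(h_\omega(x_i)+nh_\cD(x_i)\big)-h_{\Theta_n}(b)+\cO(1)\leq C\eta H.
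\end{equation}
Here $C=q_n(n+1)+2$ depends only on $V$. From now on, constants are independent of $\eta$ and $J$.

\subsection{End of the proof}

Choose disjoint subsets $\Lambda_m$, $\Lambda_{m+1}$ and $I'$ of $X'$, with $q_m$, $q_{m+1}$ and $r+1$ elements respectively. Once ordered, $I'$ is a frame. We show that it satisfies the conclusion of Proposition~\ref{p:descent}.

For $a\in\Lambda_n$, consider the form
$$\theta_{n,a}=\sigma_n(\Lambda_n\setminus\{a\},\,\cdot\,)\in E_n\otimes\Kb,$$
which is defined up to a scalar. It vanishes at all points of $\Lambda_n$ except $a$, by (G). So these forms are a basis of $E_n\otimes\Kb$. Fix $a_0\in\Lambda_m$, and put $\theta=\theta_{m,a_0}$ and $\phi_{n,a}=\theta_{n,a}/\theta$.

Write $\Lambda=\Lambda_n\setminus\{a\}$ and $\Lambda'=\Lambda_m\setminus\{a_0\}$. For distinct $x,x'\in I'$,
$$\frac{\phi_{n,a}(x)}{\phi_{n,a}(x')}=\frac{\sigma_n(\Lambda,x)\,\sigma_m(\Lambda',x')}{\sigma_n(\Lambda,x')\,\sigma_m(\Lambda',x)}.$$
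Each point occurs equally often in the numerator and in the denominator. The right side is therefore the value of a rational function at a generic point of a fiber power of $\cV$. Let us indicate pullbacks to this fiber power by the relevant arguments. By the definition of $\Delta_n$, the divisor of this function is
\begin{multline*}
\big[\Delta_n(\Lambda,x)+\Delta_m(\Lambda',x')+(n-m)\cD(x')\big]\\
-\big[\Delta_n(\Lambda,x')+\Delta_m(\Lambda',x)+(n-m)\cD(x)\big].
\end{multline*}
Both brackets are effective. By (H3), \eqref{e:D} and~\eqref{e:Delta},
\begin{equation}\label{e:ratio}
h\big(\phi_{n,a}(x)/\phi_{n,a}(x')\big)\leq C\eta H.
\end{equation}
Let $U_n\subset\Kb^{I'}$ be the restriction to $I'$ of the space $\theta^{-1}E_n\otimes\Kb$. By~\eqref{e:ratio}, it is spanned by $q_n$ vectors of height at most $C\eta H$.

We now claim that
\begin{equation}\label{e:recover}
(R\otimes\Kb)|_{I'}=\big\{w\in\Kb^{I'}:\ wU_m\subset U_{m+1}\big\},
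\end{equation}
where products are taken coordinatewise. The left side is clearly contained in the right side. Conversely, suppose that $wU_m\subset U_{m+1}$. Since $\phi_{m,a_0}=1$, the vector $w$ is the restriction of some $\phi\in\theta^{-1}E_{m+1}\otimes\Kb$. For every $a\in\Lambda_m$, there is $\phi'\in\theta^{-1}E_{m+1}\otimes\Kb$ such that $\phi\,\phi_{m,a}-\phi'$ vanishes on $I'$. This function lies in the span of the products $\phi_{m,a'}\phi_{m+1,a''}$, which has dimension at most $q_mq_{m+1}\leq r$. The points of $I'$ are independent over a field over whose algebraic closure this span is defined, so the function is zero by (G). Thus $\phi E_m\subset E_{m+1}\otimes\Kb$, and $\phi\in R\otimes\Kb$ by Lemma~\ref{l:multiplier}. This proves~\eqref{e:recover}.

The restrictions of $f^{I'}_0,\ldots,f^{I'}_N$ to $I'$ form the unique basis of the space~\eqref{e:recover} whose first $N+1$ coordinates give the identity matrix. They are therefore computed from the spanning vectors of $U_m$ and $U_{m+1}$ by solving linear systems whose size depends only on $r$, $q_m$ and $q_{m+1}$. By Cramer's rule,
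$$H(I')\leq C_3\,\eta H,$$
with $C_3$ independent of $\eta$. This completes the proof of Proposition~\ref{p:descent}, and hence of Theorem~\ref{t:tube}. \qed

\begin{thebibliography}{BGSZ25}

\bibitem[Ab97]{Ab97} D.~Abramovich \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}. Invent. Math. \textbf{128} (1997), 481--494.

\bibitem[AbKa00]{AbKa00} D.~Abramovich and K.~Karu \emph{Weak semistable reduction in characteristic $0$}. Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[BePa08]{BePa08} B.~Berndtsson and M.~P\u{a}un \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}. Duke Math. J. \textbf{145} (2008), 341--378.

\bibitem[BoGu06]{BoGu06} E.~Bombieri and W.~Gubler \emph{Heights in Diophantine geometry}. Cambridge University Press (2006).

\bibitem[BoPi89]{BoPi89} E.~Bombieri and J.~Pila \emph{The number of integral points on arcs and ovals}. Duke Math. J. \textbf{59} (1989), 337--357.

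\bibitem[BoRu12]{BoRu12} J.~Bourgain and Z.~Rudnick \emph{Restriction of toral eigenfunctions to hypersurfaces and nodal sets}. GAFA \textbf{22} (2012), 878--937.

\bibitem[BGT07]{BGT07} N.~Burq, P.~G\'erard and N.~Tzvetkov \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}. Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem[BGSZ25]{BGSZ25} N.~Burq, P.~Germain, M.~Sorella and H.~Zhu \emph{Trace and observability inequalities for Laplace eigenfunctions on the torus}. arXiv:2507.16599 (2025).

\bibitem[CHM97]{CHM97} L.~Caporaso, J.~Harris and B.~Mazur \emph{Uniformity of rational points}. J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem[CiGr07]{CiGr07} J.~Cilleruelo and A.~Granville \emph{Lattice points on circles, squares in arithmetic progressions and sumsets of squares}. Additive combinatorics, CRM Proc. Lecture Notes \textbf{43} (2007), 241--262.

\bibitem[De26]{De26} C.~Demeter \emph{On the Bourgain--Rudnick eigenfunction restriction conjecture in four dimensions}. arXiv:2611.29806 (2026).

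\bibitem[Fe23]{Fe23} M.~Fekete \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}. Math. Z. \textbf{17} (1923), 228--249.

\bibitem[GZZ26]{GZZ26} X.~Gao, C.~Zhang and J.~Zhang \emph{On the Bourgain--Rudnick restriction conjecture for toral eigenfunctions}. arXiv:2612.37075 (2026).

\bibitem[HPS18]{HPS18} C.~Hacon, M.~Popa and C.~Schnell \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}. Contemp. Math. \textbf{712} (2018), 143--195.

\bibitem[HeRi18]{HeRi18} H.~Hezari and G.~Rivi\`ere \emph{Equidistribution of toral eigenfunctions along hypersurfaces}. arXiv:1801.07858 (2018).

\bibitem[HuZh21]{HuZh21} X.~Huang and C.~Zhang \emph{Restriction of toral eigenfunctions to totally geodesic submanifolds}. Anal. PDE \textbf{14} (2021), 861--880.

\bibitem[La04]{La04} R.~Lazarsfeld \emph{Positivity in algebraic geometry I}. Springer-Verlag (2004).

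\bibitem[LP26]{LP26} \emph{Lattice points on short arcs and divisors in short intervals}. arXiv:2612.26799 (2026).

\bibitem[Op26]{Op26} OpenAI, preprint on Vojta's height inequality for points of bounded degree (2026). See also the account of its Theorem~A in arXiv:2612.37749, Appendix~A.

\bibitem[PaTa18]{PaTa18} M.~P\u{a}un and S.~Takayama \emph{Positivity of twisted relative pluricanonical bundles and their direct images}. J. Algebraic Geom. \textbf{27} (2018), 211--272.

\bibitem[Si84]{Si84} J.~H.~Silverman \emph{Lower bounds for height functions}. Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem[Vi83]{Vi83} E.~Viehweg \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}. Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.

\bibitem[Vo98]{Vo98} P.~Vojta \emph{A more general $abc$ conjecture}. IMRN \textbf{21} (1998), 1103--1116.

\bibitem[ZhZh26]{ZhZh26} L.~Zhang and W.~Zhang \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}. arXiv:2612.21341 (2026).

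\bibitem[ZhZhu26]{ZhZhu26} C.~Zhang and Z.~Zhu \emph{Restriction estimates for toral eigenfunctions and lattice points in spherical regions}. arXiv:2606.08650 (2026).

\end{thebibliography}
\end{document}
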